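\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[CHARACTERIZATIONS OF $L_p$ AND MINKOWSKI ADDITION]{SHORT PROOFS OF THE CHARACTERIZATIONS OF $L_p$ AND MINKOWSKI ADDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Gardner, Hug, and Weil that for $n\ge 2$, the only continuous, $GL(n)$-covariant, associative operations between origin-symmetric compact convex sets in $\R^n$ are the $L_p$ additions, $1\le p\le\infty$, and three trivial operations. The version for projection covariant operations is included. It is shown that the support function of the result of any such operation, evaluated at an arbitrary vector, depends only on two intervals. All the regularity needed to solve the associativity equation can then be read from the result of applying the operation to two orthogonal line segments. The same lemma yields a brief proof of the companion characterization of Minkowski addition by the identity property.
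\end{abstract}

\section{Introduction}

Much of convex geometry begins with a rule for combining two sets. The classical Brunn-Minkowski theory \cite{Sch14} is built on Minkowski addition, $K+L=\{x+y:x\in K,\,y\in L\}$. Its $L_p$ extension is built on Firey's \cite{Fir62} operation $+_p$, $1\le p\le\infty$, given in terms of support functions by
\begin{equation}\label{Lp}
h_{K+_pL}(x)=\left(h_K(x)^p+h_L(x)^p\right)^{1/p},
\end{equation}
for compact convex sets $K$ and $L$ containing the origin $o$. (For $p=\infty$, such expressions are read as maxima.) Gardner, Hug, and Weil \cite{GHW} discovered that a few natural requirements leave no other choice. Our purpose is to give a simple proof of their main theorem, which is as follows; the terminology is explained in Sections~\ref{prelim} and~\ref{properties}.

\smallskip

{\bf Theorem A}. {\em Let $n\ge 2$. The associative operations between $o$-symmetric compact convex sets in $\R^n$ that are continuous and $GL(n)$ covariant are exactly $K*L=\{o\}$, $K*L=K$, $K*L=L$, and $K*L=K+_pL$, $1\le p\le\infty$.} (See Theorem~\ref{thmA}.)

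\smallskip

The method also gives their second main result with little further effort.

\smallskip

{\bf Theorem B}. {\em Let $n\ge 2$. Minkowski addition is the only continuous and $GL(n)$-covariant operation between compact convex sets in $\R^n$ for which $\{o\}$ is a two-sided identity.} (See Theorem~\ref{thmB}.)

\smallskip

As in \cite{GHW}, both theorems are also proved with projection covariance in place of continuity and $GL(n)$ covariance.

The proof of Theorem~A in \cite{GHW} has three stages. First, the operation is described on each line through $o$ by two functions, which are shown to be homogeneous and then independent of the line \cite[Lemma~7.4]{GHW}. Next, the resulting function is identified with the support function of a $1$-unconditional planar set, by means of a monotonicity lemma and a construction with planar convex sets \cite[Lemmas~6.8 and~6.9 and Theorem~7.6]{GHW}. Finally, the associativity equation is solved by quoting Pearson's \cite{Pea66} classification of its continuous homogeneous solutions. A later treatment \cite[Section~3]{GHW2} replaces the planar construction by a direct check of subadditivity, but retains the first stage and the monotonicity lemma. Before these papers, Protasov \cite{Pro98} had proved Theorem~A for the operations known as $M$-additions.

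Our simplification comes from working with arbitrary vectors $x$, and not with unit vectors. It is then easy to see (Lemma~\ref{key}) that $h_{K*L}(x)$ depends only on the two intervals $\{x\cdot y:y\in K\}$ and $\{x\cdot y:y\in L\}$, and not otherwise on $x$. Nothing needs to be proved about the form of this dependence. In the symmetric case it is given by the support function of $[-e_1,e_1]*[-e_2,e_2]$, which is visibly even in each variable, so that homogeneity, subadditivity, continuity, and monotonicity are all automatic. What remains is an associative seminorm on $\R^2$, for which an elementary argument going back to Bohnenblust \cite{Boh40} suffices. We give that argument in full. Neither Pearson's theorem nor any result from \cite{GHW} is used.

Some of the devices below are borrowed. The passage from invertible to singular maps occurs in \cite[Lemma~4.1]{GHW}, and the set $[-e_1,e_1]*[-e_2,e_2]$ in \cite[Theorem~7.6]{GHW}. Rectangles and a triangle serve as test sets in \cite[Theorems~9.7 and~9.10]{GHW}, as they do in our proof of Theorem~B. There, however, the operation is first shown to be governed by a continuous function of four variables, which is represented by a possibly unbounded convex set in $\R^4$, and this set is then analyzed. We need none of these steps.

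Section~\ref{prelim} fixes notation and Section~\ref{background} treats the associativity equation. The lemma on intervals is in Section~\ref{properties}. Theorems~A and~B are proved in Sections~\ref{symmetric} and~\ref{arbitrary}, respectively.

\section{Definitions and preliminaries}\label{prelim}

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$ and $B^n$ for the unit ball, and identify $\R^2$ with the span of $e_1$ and $e_2$. For $x\neq o$, $l_x$ is the line spanned by $x$. The orthogonal projection of a set $X$ onto a linear subspace $S$ is $X|S$. The nonempty compact convex sets in $\R^n$ form the class $\K^n$, equipped with the Hausdorff metric, and $\K^n_s$ consists of those that are {\em $o$-symmetric}, i.e., satisfy $K=-K$.

For $K\in\K^n$, $I\in\K^1$, and $x\in\R^n$, put
$$x\cdot K=\{x\cdot y:y\in K\}\in\K^1\quad\text{and}\quad Ix=\{tx:t\in I\}\in\K^n.$$
The {\em support function} of $K$ is $h_K(x)=\max(x\cdot K)$. If $K\in\K^n_s$, then $x\cdot K=[-h_K(x),h_K(x)]$. We use only the basic facts about support functions, found in \cite[Sections~1.7 and~1.8]{Sch14}: the map $K\mapsto h_K$ is a bijection from $\K^n$ onto the sublinear (positively homogeneous and subadditive) functions on $\R^n$; Hausdorff convergence corresponds to uniform convergence on the unit sphere; $h_{K+L}=h_K+h_L$; and
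\begin{equation}\label{linear}
h_{\phi K}(x)=h_K(\phi^tx)
\end{equation}
for each linear map $\phi:\R^n\to\R^n$.

A {\em $1$-unconditional seminorm} on $\R^2$ is a sublinear function $N:\R^2\to\R$ with $N(s,t)=N(|s|,|t|)$. Such a function is nonnegative and continuous. It is also nondecreasing in each variable on $[0,\infty)^2$, since an even convex function on $\R$ is nondecreasing on $[0,\infty)$.

\section{A background result}\label{background}

The following proposition is essentially due to Bohnenblust \cite{Boh40}, and we claim no novelty for the method of proof. His hypotheses include commutativity; that this is superfluous was noted by Randrianantoanina, as reported by Fleming (see \cite[Section~3]{GHW}). The step concerning multiplicative sequences is folklore; compare \cite[Section~2]{AN}.

\begin{prp}\label{assoc}
Let $N$ be a $1$-unconditional seminorm on $\R^2$ such that the operation $s\circ t=N(s,t)$ on $[0,\infty)$ is associative. Then $s\circ t$ is one of the functions $0$, $s$, $t$, and $(s^p+t^p)^{1/p}$, $1\le p\le\infty$.
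\end{prp}

\begin{proof}
Let $a=1\circ 0$ and $b=0\circ 1$. Then $a^2=(1\circ 0)\circ 0=1\circ(0\circ 0)=a$, and likewise $b^2=b$, so $a,b\in\{0,1\}$. Monotonicity and subadditivity give
$$\max\{as,bt\}\le s\circ t\le as+bt.$$
If $ab=0$, the two bounds agree and $s\circ t$ is $0$, $s$, or $t$. Otherwise $a=b=1$, and $1\circ 1=2^\alpha$ with $0\le\alpha\le 1$. If $\alpha=0$, then $s\circ t\le(1\circ1)\max\{s,t\}=\max\{s,t\}$, and we have the case $p=\infty$.

Suppose that $\alpha>0$, and let $c_k=1\circ\cdots\circ 1$, with $k$ terms. By associativity and homogeneity,
$$c_j\circ c_k=c_{j+k}\quad\text{and}\quad c_{jk}=\underbrace{c_k\circ\cdots\circ c_k}_{j}=c_jc_k.$$
In particular, $c_{k+1}=c_k\circ 1\ge c_k$ and $c_{2^m}=2^{\alpha m}$. Given $k,r\in\N$, choose an integer $m\ge0$ with $2^m\le k^r<2^{m+1}$. Both $c_k^r=c_{k^r}$ and $k^{\alpha r}$ lie in $[2^{\alpha m},2^{\alpha(m+1)}]$, so $1/2\le(c_k/k^\alpha)^r\le 2$. As $r$ is arbitrary, $c_k=k^\alpha$.

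Thus $j^\alpha\circ k^\alpha=(j+k)^\alpha$. With $p=1/\alpha\ge 1$, homogeneity yields $s\circ t=(s^p+t^p)^{1/p}$ whenever $s^p$ and $t^p$ are positive rationals, and continuity extends this to all $s,t\ge0$.
\end{proof}

\section{Properties of binary operations}\label{properties}

Let $\C$ be $\K^n$ or $\K^n_s$. We consider the following properties of an operation $*:\C^2\to\K^n$, each required for all sets in $\C$.

\medskip

1. (Associativity) $K*(L*M)=(K*L)*M$.

2. (Identity) $K*\{o\}=\{o\}*K=K$.

3. (Continuity) If $K_m\to K$ and $L_m\to L$, then $K_m*L_m\to K*L$.

4. ($GL(n)$ covariance) $\phi(K*L)=\phi K*\phi L$ for each $\phi\in GL(n)$.

5. (Projection covariance) $(K*L)|S=(K|S)*(L|S)$ for each linear subspace $S$ with $1\le\dim S\le n-1$.

\medskip

For brevity, call $*$ {\em covariant} if it has both Properties~3 and~4, or has Property~5. In the next lemma, the intervals $I$ and $J$ range over $\K^1$ if $\C=\K^n$ and over $\K^1_s$ if $\C=\K^n_s$.

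\begin{lem}\label{key}
Let $n\ge2$ and let $*:\C^2\to\K^n$ be covariant. There is a real-valued function $F(I,J)$ such that
\begin{equation}\label{F}
h_{K*L}(x)=F(x\cdot K,\,x\cdot L),
\end{equation}
for all $K,L\in\C$ and $x\in\R^n$.
\end{lem}

\begin{proof}
Suppose that $*$ is continuous and $GL(n)$ covariant. Fix $x$ and let $\phi y=(x\cdot y)e_1$. For all small $\ee>0$, the map $\phi+\ee\,\id$ is invertible and so commutes with $*$. Letting $\ee\to0$, we get $\phi(K*L)=\phi K*\phi L$. Since $h_{K*L}(x)=h_{\phi(K*L)}(e_1)$ and $\phi K=(x\cdot K)e_1$, (\ref{F}) holds with $F(I,J)=h_{(Ie_1)*(Je_1)}(e_1)$.

Suppose instead that $*$ is projection covariant. For $x\neq o$, we have $h_{K*L}(x)=h_{(K|l_x)*(L|l_x)}(x)$, and $K|l_x$ and $L|l_x$ are determined by $x\cdot K$ and $x\cdot L$. Hence (\ref{F}) holds with a function $F_x$ that may depend on $x$. If $x$ and $y$ are linearly independent, choose $z$ with $x\cdot z=y\cdot z=1$. The set $X=(Iz)*(Jz)$ equals its own projection onto $l_z$, and on this line the inner products with $x$ and $y$ coincide. Therefore
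$$F_x(I,J)=h_X(x)=h_X(y)=F_y(I,J).$$
As $n\ge2$, two parallel nonzero vectors can be compared with a third, so $F_x=F$ is independent of $x\neq o$. Lastly, $\{o\}*\{o\}$ lies in every line through $o$, so $F(\{0\},\{0\})=0$ and (\ref{F}) also holds for $x=o$.
\end{proof}

\section{Operations between $o$-symmetric compact convex sets}\label{symmetric}

The next lemma recovers the support function formula of \cite[Theorem~7.6]{GHW}. It shows in particular that a covariant operation on $\K^n_s$ takes its values in $\K^n_s$, so that associativity is meaningful.

\begin{lem}\label{seminorm}
Let $n\ge2$ and let $*:(\K^n_s)^2\to\K^n$ be covariant. There is a $1$-unconditional seminorm $N$ on $\R^2$ such that
\begin{equation}\label{N}
h_{K*L}(x)=N\left(h_K(x),h_L(x)\right),
\end{equation}
for all $K,L\in\K^n_s$ and $x\in\R^n$.
\end{lem}

\begin{proof}
The function $N(s,t)=h_{[-e_1,e_1]*[-e_2,e_2]}(se_1+te_2)$ is sublinear, and by (\ref{F}),
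$$N(s,t)=F\left([-|s|,|s|],\,[-|t|,|t|]\right).$$
So $N(s,t)=N(|s|,|t|)$, and (\ref{N}) is a restatement of (\ref{F}).
\end{proof}

\begin{thm}\label{thmA}
For $n\ge2$ and $*:(\K^n_s)^2\to\K^n$, the following are equivalent.

$\mathrm{(i)}$ $*$ is continuous, $GL(n)$ covariant, and associative.

$\mathrm{(ii)}$ $*$ is projection covariant and associative.

$\mathrm{(iii)}$ $*$ is one of the operations $K*L=\{o\}$, $K*L=K$, $K*L=L$, and $K*L=K+_pL$, $1\le p\le\infty$.
\end{thm}

\begin{proof}
Assume (i) or (ii), and let $N$ be as in Lemma~\ref{seminorm}. By (\ref{N}), $(sB^n)*(tB^n)=N(s,t)B^n$ for $s,t\ge0$, so $N$ is associative on $[0,\infty)$. Proposition~\ref{assoc} and (\ref{N}) now give (iii).

Conversely, each operation in (iii) has the form (\ref{N}) with $N$ continuous and associative. It is therefore continuous and associative, and by (\ref{linear}) it commutes with every linear map. This gives (i) and (ii).
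\end{proof}

\begin{ex}
{\em The hypothesis $n\ge2$ is what makes two independent segments available, and with them the convexity of $N$. It cannot be removed: on $\K^1_s$, the operation $K*L=K\cap L$ satisfies (i) but not (iii). For examples concerning the other hypotheses, see \cite[Section~7]{GHW}.}
\end{ex}

\section{Operations between arbitrary compact convex sets}\label{arbitrary}

Without symmetry, we apply (\ref{F}) at $x=e_1$, $e_2$, and $e_1+e_2$, first to rectangles and then to triangles.

\begin{thm}\label{thmB}
For $n\ge2$ and $*:(\K^n)^2\to\K^n$, the following are equivalent.

$\mathrm{(i)}$ $*$ is continuous and $GL(n)$ covariant and has the identity property.

$\mathrm{(ii)}$ $*$ is projection covariant and has the identity property.

$\mathrm{(iii)}$ $*$ is Minkowski addition.
\end{thm}

\begin{proof}
Clearly (iii) implies (i) and (ii). Assume (i) or (ii), and let $F$ be as in Lemma~\ref{key}. It suffices to show that $F(I,J)=b+d$ for all intervals $I=[a,b]$ and $J=[c,d]$, since then $h_{K*L}=h_K+h_L$. We use the inequality
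\begin{equation}\label{sub}
h_{K*L}(e_1+e_2)\le h_{K*L}(e_1)+h_{K*L}(e_2).
\end{equation}
For $K=I\times I'$ and $L=J\times J'$, where $I',J'\in\K^1$, it reads
\begin{equation}\label{rect}
F(I+I',J+J')\le F(I,J)+F(I',J').
\end{equation}
The identity property gives $F(I,\{0\})=b$ and $F(\{0\},J)=d$, so by (\ref{rect}),
\begin{equation}\label{upper}
F(I,J)\le b+d.
\end{equation}

Now let $K=\conv\{(a,b),(b,a),(b,b)\}$ and $L=\conv\{(c,d),(d,c),(d,d)\}$. Then $e_1\cdot K=e_2\cdot K=I$ and $(e_1+e_2)\cdot K=I+b$, and similarly for $L$, so (\ref{sub}) becomes $F(I+b,J+d)\le 2F(I,J)$. Combining this with (\ref{rect}), and with (\ref{upper}) for the intervals $\{-b\}$ and $\{-d\}$, we obtain
$$F(I,J)\le F(I+b,J+d)+F(\{-b\},\{-d\})\le 2F(I,J)-b-d.$$
Hence $F(I,J)\ge b+d$, and equality holds in (\ref{upper}).
\end{proof}

\end{document}
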